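# Lattice approximation of the dynamical $\Phi^4_3$ model by consistency and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Zhu and Zhu that the renormalised lattice dynamics converge to the dynamical $\Phi^4_3$ model. The hypotheses, counterterms and topology are the original ones. A continuum solution with smooth noise, restricted to the lattice, solves the lattice equation up to a small error. Convergence therefore follows from one stability estimate and one Gaussian estimate on a single finite lattice. Both are proved here.

## 1. The theorem

Fix $z\in(\frac12,\frac23)$. Let $\mathbb T^3=(\mathbb R/2\mathbb Z)^3$ and $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(\mathbb T^3)$. Let $W=2^{-3/2}\sum_k\beta_ke^{i\pi k\cdot x}$ be a cylindrical Wiener process on $L^2(\mathbb T^3)$. For $N\ge2$ put
$$\varepsilon=\tfrac2{2N+1},\qquad \Lambda=\varepsilon\mathbb Z^3/2\mathbb Z^3,\qquad Q=\{-N,\dots,N\}^3 .$$
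For $h:\Lambda\to\mathbb R$, let $\operatorname{Ext}h$ be the trigonometric polynomial with frequencies in $Q$ that equals $h$ on $\Lambda$. Let $\Delta_\varepsilon$ be the nearest-neighbour Laplacian. The symbols of $-\Delta_\varepsilon$ and $-\Delta$ are
$$\mu_N(k)=4\varepsilon^{-2}\sum_{i=1}^3\sin^2(\pi\varepsilon k_i/2),\qquad \mu(k)=\pi^2|k|^2 .$$
For $|k|_\infty\le N+\frac12$ we have $4|k|^2\le\mu_N(k)\le\mu(k)$.

For an even, finitely supported $\rho:\mathbb Z^3\to\mathbb R$, put $W^\rho=2^{-3/2}\sum_k\rho(k)\beta_ke^{i\pi k\cdot x}$. Given a symbol $\lambda$, define $\mathsf C(\lambda,\rho)=3a(\lambda,\rho)-9b(\lambda,\rho)$, where
$$a(\lambda,\rho)=2^{-4}\sum_k\frac{\rho(k)^2}{\lambda(k)},\qquad b(\lambda,\rho)=2^{-7}\sum_{k,l}\frac{\rho(k)^2\rho(l)^2}{\lambda(k)\lambda(l)\big(\lambda(k)+\lambda(l)+\lambda(k+l)\big)} .$$
Terms with zero denominator are omitted. The lattice dynamics is the global solution of the SDE
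$$d\Phi_N=\big(\Delta_\varepsilon\Phi_N-\Phi_N^3+\mathsf C(\mu_N,1_Q)\Phi_N\big)dt+dW^{1_Q}\quad\text{on }\Lambda. \tag{1}$$
This is equation (1.5) of [ZZ]. Indeed $a(\mu_N,1_Q)$ is their $C_0^\varepsilon$, and $b(\mu_N,1_Q)$ is their $C_1^\varepsilon$. The terms with $k+l\in Q$ give their $C_{11}^\varepsilon$, and by periodicity of $\mu_N$ the other terms give their constants $C_{12}^\varepsilon$.

We recall what the continuum solution means. Let $\rho_M=\varrho(\cdot/M)$, where $\varrho$ is bounded, even and compactly supported, and $|\varrho(x)-1|\lesssim|x|$. Both sharp and smooth cutoffs are allowed. Take smooth $\Psi_M(0)\to\Phi_0$ in $\mathcal C^{-z}$ and solve
$$d\Psi_M=\big(\Delta\Psi_M-\Psi_M^3+\mathsf C(\mu,\rho_M)\Psi_M\big)dt+dW^{\rho_M}\quad\text{on }\mathbb T^3. \tag{2}$$
This is a classical equation, with a global solution in $C([0,\infty);C^\infty(\mathbb T^3))$. The maximal solution $(\Phi,\tau)$ of the dynamical $\Phi^4_3$ model is by definition the limit of these solutions; see [H, CC], and [ZZ, §5] for this normalisation. Precisely, $\Phi\in C([0,\tau);\mathcal C^{-z})$, the times $\tau_L=L\wedge\inf\{t:\|\Phi(t)\|_{\mathcal C^{-z}}\ge L\}$ increase to $\tau$, and for every $L$
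$$\sup_{t\le\tau_L}\|\Psi_M(t)-\Phi(t)\|_{\mathcal C^{-z}}\to0\quad\text{in probability}. \tag{3}$$
We need (3) for only one choice of $\varrho$ and of initial data. One may equally start every $\Psi_M$ at $\Phi_0$, as in [ZZ]. For fixed $M$, (2) is classically well posed in $\mathcal C^{-z}$, and $\Phi_0$ below is a limit of smooth functions, so it can be replaced by sufficiently close smooth data.

**Theorem 1** ([ZZ, Theorem 1.1]). *If $\operatorname{Ext}\Phi_N(0)\to\Phi_0$ in $\mathcal C^{-z}$, then for every $L$*
$$\sup_{t\le\tau_L}\|\operatorname{Ext}\Phi_N(t)-\Phi(t)\|_{\mathcal C^{-z}}\to0\quad\text{in probability as }N\to\infty .$$

We deduce this from a statement about the classical equations (1) and (2) alone. Its proof uses no result about singular SPDEs.

**Theorem 2.** *Suppose that $\operatorname{Ext}\Phi_N(0)$ and $\Psi_M(0)$ converge to $\Phi_0$ in $\mathcal C^{-z}$. Let $\tau^M_L=L\wedge\inf\{t:\|\Psi_M(t)\|_{\mathcal C^{-z}}\ge L\}$. Then for all $L,\eta>0$,*
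$$\lim_{M\to\infty}\limsup_{N\to\infty}\ \mathbb P\Big(\sup_{t\le\tau_L^M}\|\operatorname{Ext}\Phi_N(t)-\Psi_M(t)\|_{\mathcal C^{-z}}>\eta\Big)=0 .$$

*Proof of Theorem 1.* We may assume $L>\|\Phi_0\|_{\mathcal C^{-z}}$. When the supremum in (3) is less than $1$, we have $\tau_L\le\tau^M_{L+1}$. Apply the triangle inequality, (3) and Theorem 2, letting first $N\to\infty$ and then $M\to\infty$. ∎

### Previous proofs

I know of two proofs of this convergence.

- Zhu and Zhu [ZZ] extend (1) to the torus and use paracontrolled calculus. The extension does not commute with products. This forces them to estimate a family of aliasing terms, two random operators, and an error term reaching the seventh Wiener chaos.
- Hairer and Matetski [HM] prove a version for dyadic grids, in different norms, by developing a discrete theory of regularity structures. See also [EH] for a general framework of this kind.

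The simplest continuum solution theory I know is that of Jagannath and Perkowski [JP]. Its local theorem concerns regular perturbations of Gaussian initial data, takes the stochastic estimates as given, and does not cover lattices.

### What is new

Only the proof is new. It is shorter for four reasons.

1. **All singular estimates take place on one lattice.** We insert $\Psi_M|_\Lambda$ directly into the lattice equation. Aliasing is then just addition in the dual group, and the terms of [ZZ, §§6.2–6.4] never arise. No models, reconstruction theorem or comparison of semigroups are needed.
2. **Norms are integrated in time.** This covers all $z<\frac23$ without time weights or time-dependent counterterms.
3. **The solution is expanded block by block.** The elementary identity (7) replaces the trilinear commutator lemma of [GIP].
4. **The resonant Gaussian terms are estimated together.** One computation covers all their chaos components except the one containing the logarithmic cancellation.

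The scheme of consistency and stability is that of Lax and Richtmyer [LR]. Passing through a smooth-noise problem is an idea from [HM]. The stochastic objects and the splitting of the equation come from [GIP, CC], in the form given in [MW]. Freezing a coefficient at the base point is the basic idea of controlled expansions [H]. The lattice blocks are those of [MP], used for $\Phi^4_3$ in [GH]. Time-integrated norms are classical for semilinear heat equations [G]. The chaos estimates follow the method of [CC, MWX], with space-time frequencies as in [HIN].

Throughout, implicit constants are independent of $N$ and $M$.

## 2. Littlewood–Paley blocks on the lattice

Identify $Q$ with the dual group $\mathbb Z^3/(2N+1)\mathbb Z^3$. On $Q$ and on $\Lambda$, let $|\cdot|$ be the length of the shortest representative. It satisfies the triangle inequality. Write $\int dy=\varepsilon^3\sum_{y\in\Lambda}$ and
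$$\lambda=1+\mu_N,\qquad \mathcal L=\partial_t-\Delta_\varepsilon+1,\qquad P_t=e^{t(\Delta_\varepsilon-1)} .$$

Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge\frac32$. Define $J$ by $2^J\le N<2^{J+1}$. Let $S_j$ have symbol $\chi(2^{-j}k)$ for $0\le j<J$. Put $S_j=0$ for $j<0$ and $S_j=\mathrm{id}$ for $j\ge J$.

The block $\delta_j=S_j-S_{j-1}$ has a symbol $\theta_j\ge0$ supported in $|k|\le2^{j+2}$ and, if $j\ge1$, in $|k|\ge2^{j-1}$. With $\tilde\delta_j=\delta_{j-1}+\delta_j+\delta_{j+1}$ we have $\tilde\delta_j\delta_j=\delta_j$. Let $\|\cdot\|_\infty$ be the supremum norm, and set
$$\|h\|_\alpha=\sup_j2^{j\alpha}\|\delta_jh\|_\infty,\qquad \|h\|_{\rm Ext}=\|\operatorname{Ext}h\|_{\mathcal C^{-z}},$$
$$h\prec h'=\sum_jS_{j-2}h\,\delta_jh',\qquad h\circ h'=\sum_j\delta_jh\,\tilde\delta_jh' .$$
Then $hh'=h\prec h'+h'\prec h+h\circ h'$.

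**Lemma 3.**

(a) *The kernel $H_{j,t}$ of $\delta_jP_t$ satisfies $\int(1+2^j|y|)|H_{j,t}(y)|\,dy\lesssim e^{-c_04^jt}$ for some $c_0>0$.*

(b) *For $\beta\ge\alpha$ and $q\ge1$,*
$$\|P_th\|_\beta\lesssim t^{-(\beta-\alpha)/2}\|h\|_\alpha,\qquad \|P_th\|_\infty\lesssim t^{-z/2}\|h\|_{-z},$$
$$\|\Delta_\varepsilon h\|_{\alpha-2}\lesssim\|h\|_\alpha,\qquad\|\delta_jh\|_\infty\lesssim2^{3j/q}\|\delta_jh\|_{L^q}.$$
*If $0<\alpha<1$, then $|h(x-y)-h(x)|\lesssim|y|^\alpha\|h\|_\alpha$.*

(c) *We have $\|h\prec h'\|_\beta\lesssim\|h\|_\infty\|h'\|_\beta$, and*
$$\|h\prec h'\|_{\alpha+\beta}\lesssim\|h\|_\alpha\|h'\|_\beta\ \ (\alpha<0),\qquad \|h\circ h'\|_{\alpha+\beta}\lesssim\|h\|_\alpha\|h'\|_\beta\ \ (\alpha+\beta>0).$$
*Hence $\|hh'\|_\beta\lesssim\|h\|_\alpha\|h'\|_\beta$ if $\beta<0<\alpha+\beta$, and $\|h^2\|_\alpha\lesssim\|h\|_\infty\|h\|_\alpha$ if $\alpha>0$.*

(d) *For $\sigma<z$, $\ \|h\|_{-z}\lesssim\|h\|_{\rm Ext}\lesssim\|h\|_{-\sigma}$. Also $\|P_th\|_{\rm Ext}\le\|h\|_{\rm Ext}$.*

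*Proof.* (a), (b). Each $\theta_j$ is constant near the boundary of the cube $|k|_\infty\le N+\frac12$. So $\theta_je^{-t\lambda}$ extends to a smooth periodic function of $k\in\mathbb R^3$. On its support $\lambda\asymp4^j$, and the $n$-th derivatives of $\lambda$ are $O(2^{j(2-n)})$, because $2^j\varepsilon\le1$. Thus the $n$-th derivatives of $\theta_je^{-t\lambda}$ are $O(2^{-jn}e^{-c_04^jt})$. The support contains $O(2^{3j})$ points of $Q$, so five summations by parts give
$$|H_{j,t}(y)|\lesssim2^{3j}(1+2^j|y|)^{-5}e^{-c_04^jt}.$$
By the same argument, each lattice difference quotient of $H_{j,t}$ costs a factor $2^j$. This proves (a). For (b), write $\delta_j=\tilde\delta_j\delta_j$, apply Young's inequality, and sum over $j$ where needed.

(c) By the triangle inequality in $Q$, $\delta_i(S_{j-2}h\,\delta_jh')=0$ unless $|i-j|\le5$, and $\delta_i(\delta_jh\,\tilde\delta_jh')=0$ unless $i\le j+5$. Bound each factor in the supremum norm and sum the geometric series.

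(d) Define $\mathcal C^{-z}$ using the same $\chi$. For $j<J$, $\delta_jh$ is the restriction to $\Lambda$ of the $j$-th block of $\operatorname{Ext}h$. For $j=J$ it is the restriction of the sum of blocks $J,J+1,J+2$. This gives the first inequality.

Next, $\operatorname{Ext}\delta_jh(x)=\int D_n(x-y)\delta_jh(y)\,dy$, where $D_n$ is the Dirichlet kernel of the cube $|k|_\infty\le n=N\wedge2^{j+2}$. Since $|D_n(x)|\lesssim\prod_i(n\wedge|x_i|^{-1})$, we get $\|\operatorname{Ext}\delta_jh\|_\infty\lesssim(1+j)^3\|\delta_jh\|_\infty$. Hence $\|\delta_jh\|_{\rm Ext}\lesssim(1+j)^32^{-j(z-\sigma)}\|h\|_{-\sigma}$, which is summable.

Finally, $e^{t\Delta_\varepsilon}$ is a convex combination of lattice translations. These commute with $\operatorname{Ext}$ and preserve the $\mathcal C^{-z}$ norm. ∎

## 3. Stability

This section is deterministic. Fix $\kappa>0$ with $\sigma:=\frac12+2\kappa<z$. In particular $\kappa<\frac1{12}$.

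A *system* on $[0,T]$ consists of real numbers $a,b,c$ and continuous functions $\phi,X,Y,Z,\mathsf e$ on $[0,T]\times\Lambda$ such that, with $X_2=X^2-a$ and $X_3=X^3-3aX$,
$$\mathcal LY=X_2,\qquad\mathcal LZ=X_3,\qquad\mathcal L(\phi-X)=-\phi^3+(3a-9b+c)\phi+\mathsf e. \tag{4}$$
Put
$$R_{31}=Z\circ X,\qquad R_{22}=Y\circ X_2-b,\qquad R_{32}=Z\circ X_2-3bX .$$
The *data* of the system are $\mathbb X=(X,X_2,Y,Z,R_{31},R_{22},R_{32},c,\mathsf e)$. On the vector space of all such nine-tuples, let $\|\mathbb X\|$ be the sum of $|c|$, $\sup|\mathsf e|$, $\|Z\|_{C^{1/8}([0,T];L^\infty)}$, and the norms $\sup_{t\le T}\|\cdot\|_{\alpha-\kappa}$ of the first seven entries, with $\alpha$ as follows.

| entry | $X$ | $X_2$ | $Y$ | $Z$ | $R_{31}$ | $R_{22}$ | $R_{32}$ |
|---|---|---|---|---|---|---|---|
| $\alpha$ | $-\frac12$ | $-1$ | $1$ | $\frac12$ | $0$ | $0$ | $-\frac12$ |

No bound on $a$ or $b$ is assumed.

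**Proposition 4.** *For every $K$ there is $C_K$, independent of $N$, with the following property. Consider two systems on $[0,T]$ for which $T$, $\|\mathbb X\|$, $\|\mathbb X'\|$, $\sup_t\|\phi\|_{\rm Ext}$ and $\sup_t\|\phi'\|_{\rm Ext}$ are at most $K$. Then*
$$\sup_{t\le T}\|\phi(t)-\phi'(t)\|_{\rm Ext}\le C_K\,d,\qquad d:=\|\phi(0)-\phi'(0)\|_{\rm Ext}+\|\mathbb X-\mathbb X'\| .$$

*Proof.* The hypotheses pass to subintervals. So it suffices to treat $T\le T_0$, for some $T_0(K)\le1$, and then iterate.

Put $v=\phi-X$ and $w=v+Z$. Expanding the cube in (4) gives $\mathcal Lw=f+g$, where
$$\begin{aligned}f&=-3\,v\prec X_2,\\ g&=-3\,X_2\prec v-3\big[v\circ X_2+3b(X+v)\big]-3Xv^2-v^3+c(X+v)+\mathsf e .\end{aligned} \tag{5}$$
With $\mathcal Ph(t)=\int_0^tP_sh(t-s)\,ds$, this reads
$$w=u+\mathcal Pf,\qquad u:=P_tw(0)+\mathcal Pg .$$
Write $\|h\|_{q,\alpha}$ for the $L^q(0,T)$ norm of $t\mapsto\|h(t)\|_\alpha$, also for $\alpha=\infty$. Let
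$$[h]=\sup_{0<s<T}s^{-1/8}\int_s^T\|h(t)-h(t-s)\|_\infty\,dt .$$
We measure the forcing and the solution by
$$A=\|w(0)\|_{-z}+\|f\|_{3,-1-\kappa}+\|g\|_{1,-\sigma},\qquad B=\|w\|_{3,\infty}+\|w\|_{\frac32,\frac23}+[w]+\|u\|_{1,\frac43}.$$

**Step 1: the linear estimate.** We show that for some $\vartheta>0$,
$$B\lesssim T^\vartheta A,\qquad\sup_{t\le T}\|\mathcal P(f+g)(t)\|_{-\sigma}\lesssim A. \tag{6}$$

If $\|h\|_{-z}\le1$, the norms $\|P_th\|_\infty$, $\|P_th\|_{2/3}$, $\|P_th\|_{4/3}$ are bounded by constant multiples of
$$t^{-z/2},\qquad t^{-z/2-1/3},\qquad t^{-z/2-2/3}.$$
These functions lie in $L^3(0,1)$, $L^{3/2}(0,1)$ and $L^1(0,1)$ respectively, in each case exactly because $z<\frac23$. Minkowski's inequality gives
$$\|u\|_{3,\infty}+\|u\|_{\frac32,\frac23}+\|u\|_{1,\frac43}\lesssim T^\vartheta A .$$
Young's inequality with the integrable kernel $t^{-5/6-\kappa/2}$ gives $\|\mathcal Pf\|_{3,\frac23}\lesssim T^\vartheta A$. This bounds every term of $B$ except $[w]$.

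Since $\partial_tw=(\Delta_\varepsilon-1)w+f+g$, we also have $\|\partial_tw\|_{1,-\frac43}\lesssim A$. Therefore
$$\int_s^T\|w(t)-w(t-s)\|_\infty\,dt\lesssim A\sum_j\min\big(2^{-2j/3},\,s\,2^{4j/3}\big)\lesssim s^{1/3}A,$$
and $[w]\lesssim T^{1/3-1/8}A$. The second bound in (6) follows from Lemma 3(b) and Hölder's inequality, since $t^{-1/4+\kappa/2}\in L^{3/2}(0,1)$.

**Step 2: rewriting the singular products.** By the definition of $\circ$, for any lattice functions,
$$h\circ h'''=h'\,(h''\circ h''')+\sum_j\big(\delta_jh-h'\,\delta_jh''\big)\,\tilde\delta_jh'''. \tag{7}$$
Apply this to $(h,h',h'',h''')=(w,-3v,Y,X_2)$. The constant $b$ cancels, and we get
$$v\circ X_2+3b(X+v)=-R_{32}-3vR_{22}+\sum_jr_j\,\tilde\delta_jX_2, \tag{8}$$
where $r_j=\delta_jw+3v\,\delta_jY$. Using $w=u+\mathcal Pf$ and $Y=P_tY(0)+\mathcal PX_2$, we write
$$r_j=\delta_ju+3v\,\delta_jP_tY(0)-3E_j,\qquad E_j=\delta_j\mathcal P(v\prec X_2)-v\,\delta_j\mathcal PX_2 . \tag{9}$$
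Also $Xv^2=Xw^2-2\Xi_1w+\Xi_2$, with $\Xi_1=XZ$ and $\Xi_2=XZ^2$. Applying (7) to $(Z^2,2Z,Z,X)$, we write
$$\begin{aligned}\Xi_1&=X\prec Z+Z\prec X+R_{31},\\ \Xi_2&=X\prec Z^2+Z^2\prec X+2ZR_{31}+\sum_j\big(\delta_j(Z^2)-2Z\delta_jZ\big)\tilde\delta_jX .\end{aligned} \tag{10}$$
Substitute these formulas and $v=w-Z$ into (5). This expresses $f$ and $g$ as sums of homogeneous polynomials of degree at most three in $(w,u,\mathbb X)$. Neither $a$ nor $b$ appears in them.

**Step 3: the nonlinear estimate.** Regard $w$, $u$ and the entries of $\mathbb X$ as independent variables with $B+\|\mathbb X\|\le1$. We claim that each of these polynomials is $O(1)$ in the corresponding norm in $A$.

First, $\|v\|_{3,\infty}+\|v\|_{1,\frac12-\kappa}+[v]\lesssim1$. Together with Lemma 3(c), this handles $f$, $X_2\prec v$, $vR_{22}$, $v^3$, $c(X+v)$, $R_{32}$ and $\mathsf e$.

For $j\ge1$ the kernel $H_{j,0}$ has integral zero, so
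$$\big(\delta_j(Z^2)-2Z\delta_jZ\big)(x)=\int H_{j,0}(y)\big(Z(x-y)-Z(x)\big)^2dy=O(2^{-j(1-2\kappa)}).$$
For $j=0$ the same bound on the left side is trivial. Since $1-2\kappa>\frac12+\kappa$, the sum in (10) is bounded in $L^\infty$. Thus all terms in (10) are bounded in $\|\cdot\|_{-1/2-\kappa}$, uniformly in time. Moreover,
$$\|Xw^2\|_{-\sigma}\lesssim\|w\|_\infty\|w\|_{2/3},\qquad\|\Xi_1w\|_{-\sigma}\lesssim\|w\|_{2/3},$$
the second bound holding for each term of $\Xi_1$. Both have bounded time integrals, by Hölder's inequality.

It remains to bound the sum in (8). We have
$$E_j(t,x)=\sum_{|i-j|\le5}\int_0^t\!\!\int H_{j,s}(y)\,\big[S_{i-2}v(t-s,x-y)-v(t,x)\big]\,\delta_iX_2(t-s,x-y)\,dy\,ds .$$
The bracket is at most a constant times
$$(2^{-j}+|y|)^{1/4}\|v(t-s)\|_{1/4}+\|v(t-s)-v(t)\|_\infty .$$
Integrating in $y$ by Lemma 3(a), and then in $t$, gives
$$\|E_j\|_{1,\infty}\lesssim2^{j(1+\kappa)}\int_0^\infty e^{-c_04^js}\big(2^{-j/4}+s^{1/8}\big)ds\lesssim2^{-j(5/4-\kappa)} .$$
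The other two terms of (9) are smaller. Indeed $\|\delta_ju\|_{1,\infty}\le2^{-4j/3}$, and
$$\|v\,\delta_jP_tY(0)\|_{1,\infty}\lesssim\|v\|_{3,\infty}\,\|e^{-c_04^jt}\|_{L^{3/2}(0,\infty)}\lesssim2^{-4j/3}.$$
Hence $\sum_j\|r_j\tilde\delta_jX_2\|_{1,\infty}\lesssim\sum_j2^{-j(1/4-2\kappa)}\lesssim1$. This proves the claim.

By polarisation, a homogeneous polynomial bounded on the unit ball comes from a bounded multilinear map. Let $\bar A,\bar B$ be the norms $A,B$ evaluated on the differences $w-w'$, $u-u'$, $f-f'$, $g-g'$. Using Lemma 3(d) for the initial values, we obtain for our two systems, with $C=C(K)$,
$$A\le C(1+B)^3,\qquad\bar A\le C(1+B+B')^2(d+\bar B). \tag{11}$$

**Step 4: conclusion.** By (6) and (11), $A\le C(1+T^\vartheta A)^3$ after enlarging $C$. This holds on every interval $[0,T']$ with $T'\le T$. As a function of $T'$, $A$ is continuous and is at most $C$ at $T'=0$. If $9CT_0^\vartheta\le1$, then $A\le9C$ implies $A\le8C$. So $A\le8C$ throughout, and likewise for $A'$. Thus $B$ and $B'$ are bounded in terms of $K$.

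Step 1 is linear, so it applies to differences. With (11) it gives $\bar A\lesssim_Kd+T^\vartheta\bar A$. For $T_0$ small, $\bar A\lesssim_Kd$. Finally,
$$\phi=X-Z+P_tw(0)+\mathcal P(f+g).$$
Subtract the same formula for $\phi'$. Lemma 3(d) and (6) give $\sup_t\|\phi-\phi'\|_{\rm Ext}\lesssim d+\bar A\lesssim_Kd$. ∎

## 4. The Gaussian estimate

Extend $W$ to negative times. Let $\rho$ be $1_Q$ or $\rho_M$, where we assume $\operatorname{supp}\rho_M\subset Q$. On $\Lambda$ define
$$X(t)=\int_{-\infty}^tP_{t-s}\,dW^\rho(s),\qquad a=a(\lambda,\rho),\qquad b=b(\lambda,\rho).$$
Let $Y=\mathcal L^{-1}X_2$ and $Z=\mathcal L^{-1}X_3$, where $\mathcal L^{-1}h(t)=\int_0^\infty P_sh(t-s)\,ds$. The covariance of $X$ is
$$2^{-3}\sum_k\rho(k)^2\,\frac{e^{-\lambda(k)|t|}}{2\lambda(k)}\,e^{i\pi k\cdot x}.$$
So $a=\mathbb EX^2$ and, by Wick's formula, $b=\mathbb E[YX_2]$. Let $\mathbb X^\rho$ be the resulting data, with $c=\mathsf e=0$. Put $\nu=\kappa/3$ and $\gamma=1+\nu$.

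**Proposition 5.** *On any fixed interval $[0,T]$,*
$$\mathbb E\|\mathbb X^{1_Q}\|\lesssim1,\qquad\mathbb E\|\mathbb X^{1_Q}-\mathbb X^{\rho_M}\|\lesssim M^{-\nu/2}.$$

*Proof.* **Frequencies.** On the group $\Gamma=\mathbb R\times Q$ write $p=(\omega,k)$ and $\int dp=2^{-3}\sum_k\int\frac{d\omega}{2\pi}$. Put
$$\langle k\rangle=1+|k|,\qquad\langle p\rangle=1+|\omega|^{1/2}+|k|,\qquad G(p)=\frac1{i\omega+\lambda(k)} .$$
Then $|G(p)|\lesssim\langle p\rangle^{-2}$. The weight $\langle\cdot\rangle$ is subadditive, and $\{\langle p\rangle\le R\}$ has measure $O(R^5)$. Let $U_\alpha(p)=\langle p\rangle^{\alpha-5}$ for $\alpha>0$, and let $U_0$ be the unit for convolution. Then
$$U_\alpha*U_\beta\lesssim U_{\alpha+\beta}\quad(\alpha,\beta\ge0,\ \alpha+\beta<5),\qquad\int\langle p\rangle^{-\alpha}d\omega\lesssim\langle k\rangle^{2-\alpha}\quad(\alpha>2). \tag{12}$$
For the first bound, split $\int U_\alpha(l)U_\beta(p-l)\,dl$ into the regions $\langle l\rangle\le\frac12\langle p\rangle$, $\langle p-l\rangle\le\frac12\langle p\rangle$, and the rest. In the first two regions the other weight is comparable to $\langle p\rangle$. In the third, $\langle l\rangle\asymp\langle p-l\rangle\gtrsim\langle p\rangle$. The second bound follows by scaling.

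**A regularity criterion.** For $F\in L^2(\Gamma^n)$, let $I(F)(t,x)$ be the multiple Wiener–Itô integral, in spectral form, of $F(p_1,\dots,p_n)\prod_me^{i(\omega_mt+\pi k_m\cdot x)}$. We use three textbook facts [M, J]:

- $\mathbb E|I(F)(t,x)|^2\le n!\,\|F\|_{L^2}^2$.
- All moments are equivalent on a fixed chaos.
- For kernels of orders $n$ and $m$, $I(F)I(F')=\sum_rr!\binom nr\binom mrI(F\otimes_rF')$. Here $\otimes_r$ integrates $r$ variables $l_i$ of $F$ against $r$ variables $-l_i$ of $F'$.

Let $\Sigma_F(p)=\int_{p_1+\dots+p_n=p}|F|^2$. Suppose that
$$\Sigma_F(p)\lesssim\langle k\rangle^{-\beta}\langle p\rangle^{-\beta'}\ \text{ with }\beta'>2,\qquad\text{and put }\ \alpha=\tfrac12(\beta+\beta'-5). \tag{13}$$
For $0\le\zeta<\min(1,\frac{\beta'-2}4)$, the bound $|e^{i\omega t}-e^{i\omega s}|\lesssim|\omega|^\zeta|t-s|^\zeta$ and (12) give
$$\mathbb E|\delta_jI(F)(t,x)|^2\lesssim2^{-2j\alpha},\qquad\mathbb E|\delta_jI(F)(t,x)-\delta_jI(F)(s,x)|^2\lesssim|t-s|^{2\zeta}2^{-2j(\alpha-2\zeta)} .$$
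Pass to high moments and use the $L^q$ bound of Lemma 3(b). Kolmogorov's criterion, applied with a slightly larger $\zeta$, then shows the following. For every $\alpha'<\alpha-2\zeta$, the norm of $I(F)$ in $C^\zeta([0,T];\|\cdot\|_{\alpha'})$ has bounded expectation. For $\zeta=0$ this is the supremum norm in time.

**The kernels.** With $X_1=X$, we have $X_n=I((\rho G)^{\otimes n})$. The operator $\mathcal L^{-1}$ multiplies this kernel by $G(p_1+\dots+p_n)$.

The product $\circ$ has symbol $\psi(k,k')=\sum_{|i-j|\le1}\theta_i(k)\theta_j(k')\in[0,1]$, which we regard as a function on $\Gamma^2$. The supports of the $\theta_j$ give
$$\psi(k,k')\ne0\ \Rightarrow\ \langle k+k'\rangle\lesssim\langle k\rangle,\qquad\psi(k,k')\ne1\ \Rightarrow\ |k+k'|\ge\tfrac14\max(|k|,|k'|)>0 . \tag{14}$$
For $(n,m)\in\{(3,1),(2,2),(3,2)\}$ the product formula gives
$$(\mathcal L^{-1}X_n)\circ X_m=\sum_{r=0}^mr!\binom nr\binom mrI(F_r),\qquad F_r=V_r(p,q)\prod_{i\le n-r}(\rho G)(p_i)\prod_{i\le m-r}(\rho G)(q_i).$$
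Here $p=\sum p_i$ and $q=\sum q_i$, and with $D=|\rho G|^2$ and $D^{*0}=U_0$,
$$V_r(p,q)=\int G(p+l)\,\psi(p+l,q-l)\,D^{*r}(l)\,dl .$$

If $r=2$, then $q=0$. Since $\psi(l,-l)=1$, we have $2V_2(0,0)=\mathbb E[YX_2]=b$. So the counterterm in $R_{22}$ removes the term $r=2$. In $R_{32}$ that term has coefficient $6$, and the counterterm replaces $V_2(p,0)$ by
$$V(p)=\int\big[G(p+l)\psi(p+l,-l)-G(l)\big]D^{*2}(l)\,dl .$$

With the convolutions written out, each integrand depends on $\rho$ only through a product $\prod_i\rho(k_i)$, with one factor for each of at most five factors $\rho G$. This product equals $1$ for $\rho=1_Q$, and
$$\Big|1-\prod_i\rho_M(k_i)\Big|\lesssim M^{-\nu/2}\prod_i\langle k_i\rangle^{\nu/2}.$$
Both assertions therefore follow from the same computation. We take absolute values inside the integrals, replace each $\rho G$ by $\langle\cdot\rangle^{-2+\nu/2}$, and verify (13). After this replacement, $D^{*r}\lesssim U_{r\gamma}$ for $r\le3$.

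**The entries $X,X_2,Y,Z$.** For $X_n$ with $n=1,2$, we have $\Sigma_F\lesssim\langle p\rangle^{n\gamma-5}$, so $\alpha=-n\gamma/2$. For $\mathcal L^{-1}X_n$ with $n=2,3$, we have $\Sigma_F\lesssim\langle p\rangle^{n\gamma-9}$, so $\alpha=2-n\gamma/2$. For $Z$ we may also take $\zeta=\frac18$ and $\alpha'>0$, which bounds its Hölder norm in time.

**The resonant terms with $r\le1$.** Put $\beta=\frac92-(n+r)\gamma$. Then $0<\beta/2<2-r\gamma$ in every case. Let $k$ be the spatial part of $p+q$. By (14), $\psi(p+l,q-l)\lesssim\langle p+l\rangle^{\beta/2}\langle k\rangle^{-\beta/2}$. So (12) gives
$$|V_r(p,q)|\lesssim\langle k\rangle^{-\beta/2}\,(U_{3+\beta/2}*U_{r\gamma})(p)\lesssim\langle k\rangle^{-\beta/2}\langle p\rangle^{\beta/2+r\gamma-2}.$$
By the choice of $\beta$, we have $|V_r|^2\,U_{(n-r)\gamma}(p)\lesssim\langle k\rangle^{-\beta}U_{1/2}(p)$. Hence
$$\Sigma_{F_r}\lesssim\langle k\rangle^{-\beta}\,\big(U_{1/2}*U_{(m-r)\gamma}\big)\lesssim\langle k\rangle^{-\beta}\,U_{1/2+(m-r)\gamma}.$$
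This is (13) with $\beta'=\frac92-(m-r)\gamma>2$ and $\alpha=2-(n+m)\gamma/2$.

**The renormalised term of $R_{32}$.** We have
$$|V(p)|\lesssim\int|G(p+l)-G(l)|\,\langle l\rangle^{2\nu-3}dl+\int\big(1-\psi(p+l,-l)\big)\langle l\rangle^{2\nu-5}dl .$$
There are three contributions, and each is $O(\langle p\rangle^{2\nu})$.

- In the first integral, on $\langle l\rangle\ge2\langle p\rangle$, use $|G(p+l)-G(l)|\lesssim\langle p\rangle\langle l\rangle^{-3}$. This follows from $|\nabla\lambda(k)|\lesssim|k|$.
- On $\langle l\rangle<2\langle p\rangle$, the first integrand is $O(\langle l\rangle^{2\nu-5}+\langle p+l\rangle^{2\nu-5})$, and both weights are at most $3\langle p\rangle$.
- By (14) and (12), the second integral is at most a constant times $\sum_{|k'|\le4\langle p\rangle}\langle k'\rangle^{2\nu-3}$.

Thus $\Sigma_F\lesssim\langle p\rangle^{5\nu-4}$, and again $\alpha=2-(n+m)\gamma/2$.

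In every case $\alpha$ falls short of the value in the table by at most $5\nu/2<\kappa$. The criterion completes the proof. ∎

## 5. Consistency, and proof of Theorem 2

Enlarging $L$, we may assume that it exceeds the $\mathcal C^{-z}$ norms of all $\operatorname{Ext}\Phi_N(0)$ and $\Psi_M(0)$. We may also assume $\eta<1$. Let $N$ be so large that $\operatorname{supp}\rho_M\subset Q$.

By (1), $\phi=\Phi_N$ forms a system on $[0,L]$ with the Gaussian objects for $\rho=1_Q$ and with
$$c=1+\mathsf C(\mu_N,1_Q)-\mathsf C(1+\mu_N,1_Q),\qquad\mathsf e=0 .$$
By (2), $\phi'=\Psi_M|_\Lambda$ forms a system with the Gaussian objects for $\rho=\rho_M$ and with
$$c'=1+\mathsf C(\mu,\rho_M)-\mathsf C(1+\mu_N,\rho_M),\qquad\mathsf e'=(\Delta\Psi_M)|_\Lambda-\Delta_\varepsilon\phi' .$$

**The errors vanish.** Fix $M$ and let $N\to\infty$. Since $\Psi_M$ is smooth in space, almost surely $\mathsf e'\to0$ and $\operatorname{Ext}\phi'\to\Psi_M$, uniformly in space and in $t\le L$. The first limit is Taylor's formula. For the second, the interpolation error is at most twice the sum of the moduli of the Fourier coefficients of $\Psi_M$ outside $Q$. Also, the sums being finite,
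$$c'\to c_M:=1+\mathsf C(\mu,\rho_M)-\mathsf C(1+\mu,\rho_M).$$

In $c$ and $c_M$, subtract the sums term by term. The summands coming from $a$ are $O(\langle k\rangle^{-4})$. Those coming from $b$ are $O(\langle k\rangle^{-4}\langle l\rangle^{-4})$. This is immediate if $k=0$ or $l=0$. Otherwise it follows from the inequality, for $x,y>0$ and $s\ge0$,
$$0\le\frac1{xy(x+y+s)}-\frac1{(x+1)(y+1)(x+y+s+3)}\le\frac{\frac1x+\frac1y+\frac3{x+y}}{xy(x+y)}\le\frac2{x^2y^2}.$$
By dominated convergence, $\lim_Nc$ and $\lim_Mc_M$ exist and are equal.

Now put
$$\mathcal E=\|\phi(0)-\phi'(0)\|_{\rm Ext}+\|\mathbb X-\mathbb X'\|+\sup_{t\le L}\|\operatorname{Ext}\phi'(t)-\Psi_M(t)\|_{\mathcal C^{-z}} .$$
These limits, the convergence of the initial data and Proposition 5 give
$$\sup_N\mathbb E\|\mathbb X\|<\infty,\qquad\lim_{M\to\infty}\limsup_{N\to\infty}\mathbb P(\mathcal E>\eta')=0\quad\text{for every }\eta'>0. \tag{15}$$

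**Applying stability.** Let $K\ge L+2$. Work on the event where $\|\mathbb X\|\le K-1$ and $\mathcal E\le\eta/(C_K+1)$. Let
$$T=\tau_L^M\wedge\inf\{t:\|\phi(t)\|_{\rm Ext}\ge L+2\}.$$
On $[0,T]$ we have $\|\phi\|_{\rm Ext}\le L+2$, $\|\phi'\|_{\rm Ext}\le L+1$ and $\|\mathbb X'\|\le K$. Proposition 4 applies pathwise and gives
$$\sup_{t\le T}\|\operatorname{Ext}\Phi_N(t)-\Psi_M(t)\|_{\mathcal C^{-z}}\le(C_K+1)\,\mathcal E\le\eta .$$
In particular $\|\phi(T)\|_{\rm Ext}\le L+1$, so $T=\tau_L^M$ by continuity. By (15),
$$\limsup_{M\to\infty}\limsup_{N\to\infty}\ \mathbb P\Big(\sup_{t\le\tau_L^M}\|\operatorname{Ext}\Phi_N(t)-\Psi_M(t)\|_{\mathcal C^{-z}}>\eta\Big)\le\frac{\sup_N\mathbb E\|\mathbb X\|}{K-1}.$$
Letting $K\to\infty$ proves Theorem 2, and with it Theorem 1. ∎

## References

[CC] R. Catellier, K. Chouk, Paracontrolled distributions and the 3-dimensional stochastic quantization equation, *Ann. Probab.* 46 (2018). arXiv:1310.6869.

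[EH] D. Erhard, M. Hairer, Discretisation of regularity structures, *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).

[G] Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier–Stokes system, *J. Differential Equations* 62 (1986).

[GH] M. Gubinelli, M. Hofmanová, A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory, *Comm. Math. Phys.* 384 (2021). arXiv:1810.01700.

[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, *Forum Math. Pi* 3 (2015), e6.

[H] M. Hairer, A theory of regularity structures, *Invent. Math.* 198 (2014), 269–504.

[HIN] M. Hoshino, Y. Inahama, N. Naganuma, Stochastic complex Ginzburg–Landau equation with space-time white noise, *Electron. J. Probab.* 22 (2017).

[HM] M. Hairer, K. Matetski, Discretisations of rough stochastic PDEs, *Ann. Probab.* 46 (2018), 1651–1709.

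[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[JP] A. Jagannath, N. Perkowski, A simple construction of the dynamical $\Phi^4_3$ model, *Trans. Amer. Math. Soc.* 376 (2023). arXiv:2108.13335.

[LR] P. D. Lax, R. D. Richtmyer, Survey of the stability of linear finite difference equations, *Comm. Pure Appl. Math.* 9 (1956).

[M] P. Major, *Multiple Wiener–Itô Integrals*, Lecture Notes in Math. 849, Springer.

[MP] J. Martin, N. Perkowski, Paracontrolled distributions on Bravais lattices and weak universality of the 2d parabolic Anderson model, *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019). arXiv:1704.08653.

[MW] J.-C. Mourrat, H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity, *Comm. Math. Phys.* 356 (2017). arXiv:1601.01234.

[MWX] J.-C. Mourrat, H. Weber, W. Xu, Construction of $\Phi^4_3$ diagrams for pedestrians, *Springer Proc. Math. Stat.* 209 (2017), 1–46.

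[ZZ] R. Zhu, X. Zhu, Lattice approximation to the dynamical $\Phi^4_3$ model, *Ann. Probab.* 46 (2018), 397–455. Numbering refers to arXiv:1508.05613.
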